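# A short proof that caustics of projective billiards are quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe proved that a caustic of a projective billiard in $\mathbb R^d$, $d\ge3$, is a quadric if and only if the table is "$L$-symmetric". We give a short, self-contained proof. Both implications come from one identity, valid in every dimension and signature. The same identity shows that a smooth table with a non-degenerate or closed caustic is automatically $L$-symmetric, which answers a question of Fierobe.

## 1. Introduction

### The theorem

Throughout, $d\ge3$. Let $S\subset\mathbb R^d$ be a $C^2$ hypersurface with unit normal $n$. Let $L$ be a $C^1$ field of lines transverse to $S$, spanned by the vector field $\nu$ with $n\cdot\nu=1$. The *reflection* at $q\in S$ is the affine involution that fixes the tangent hyperplane at $q$ pointwise and reverses $L_q$. This defines Tabachnikov's projective billiard [T].

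The table $S$ is *$L$-symmetric* if the following 2-form on $S$ vanishes:
$$\omega(Y,X)=dn(Y)\cdot d\nu(X)-dn(X)\cdot d\nu(Y).$$

Let $U,V$ be two more $C^2$ hypersurfaces. A *ray* is a pair $(p,q)\in U\times S$, $p\ne q$, such that the line $pq$ is tangent to $U$ at $p$ and transverse to $S$ at $q$. Fix a ray $(p_0,q_0)$ and a point $r_0\in V$, $r_0\neq q_0$, and regard $U,S,V$ as germs at these points. The pair $(U,V)$ is a *piece of caustic* if, for each neighbourhood $V'$ of $r_0$ in $V$, all rays close enough to $(p_0,q_0)$ are reflected into lines tangent to $V'$.

A hypersurface is *non-degenerate* if its second fundamental form is.

**Theorem 1** (Fierobe [F2, Theorem 17], the precise form of [F2, Theorem 1]). *Let $S,U,V$ be non-degenerate, and let $(U,V)$ be a piece of caustic for $(S,L)$. The following are equivalent:*

*(i) $U$ and $V$ are open subsets of quadrics;*

*(ii) $S$ is $L$-symmetric.*

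*In that case $U$ and $V$ lie in the same quadric.*

The non-degeneracy of $U$ and $V$ is tacit in [F2]: it is a hypothesis of the lemma of Berger on which that proof rests. Without it the statement is false. For the ordinary billiard in a round sphere in $\mathbb R^3$, take any cone with vertex at the centre. A line tangent to the cone stays in the same tangent plane after reflection, so the cone gives a piece of caustic whether or not it is quadratic. For closed caustics no non-degeneracy is needed (Theorem 3).

### Previous proofs

Berger [B] proved the Euclidean case, in which $S$ is moreover a confocal quadric. Gruber [Gr] proved a Euclidean version for convex bodies. Glutsyuk [Gl] extended Berger's theorem to spaces of constant curvature, and Fierobe treated pseudo-Euclidean billiards in [F1, F2].

The only proof of Theorem 1 that I know is the one in [F2], which follows Berger's scheme:

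1. A first-variation equation and an eigenvector count give a multivalued field of "admissible hyperplanes".
2. The problem is reduced to $d=3$.
3. An implicit nonlinear differential equation for the tangent cones is analysed through its discriminant and through trigonometric and hyperbolic substitutions.
4. A lemma from [B, §3] is quoted to pass from quadratic cones to a quadric. For Berger's argument and the statement of this lemma I follow [Gl, §2.1].

### What is new

We work with tangent hyperplanes instead of tangent lines, and parametrize them through the second fundamental form $h$ of $S$. Euler's formula for homogeneous functions then turns the first-variation equation of Berger and Fierobe into the identity
$$h(Y,Y)\,d\lambda=\omega(Y,dY),$$
where $\lambda$ is the mean of the reciprocal heights of the two contact points over $T_qS$.

This identity replaces the eigenvector count and steps 2 and 3. If $\omega=0$, then $\lambda$ is constant and the tangent cones are quadratic. If $\omega\neq0$, then $\lambda$ contains a logarithm and the caustic cannot be a quadric.

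Step 4 is proved here rather than quoted. The use of duality in it is Berger's idea, and the construction of a quadric from three compatible hyperplane sections is classical.

The whole proof is in Section 2. Its only tools from analysis are the implicit function theorem and the equidimensional case of Sard's theorem. Section 3 derives the Riemannian and pseudo-Euclidean theorems of [F2].

Fierobe asks in [F2, §2] whether a table that is not $L$-symmetric can have a caustic. Sections 4 and 5 use the same identity to prove two further results, which to my knowledge are new. They are not needed for Theorem 1.

**Theorem 2.** *In Theorem 1, both (i) and (ii) always hold if $d\ge4$. The same is true for $d=3$ if $S$ is $C^3$ and $L$ is $C^2$.*

**Theorem 3.** *Let $S$ be the $C^2$ boundary of a strictly convex domain $\Omega$, and let $\Gamma\subset\Omega$ be a compact connected $C^1$ hypersurface without boundary. Suppose that lines tangent to $\Gamma$ are reflected into lines tangent to $\Gamma$. Then $S$ is $L$-symmetric and $\Gamma$ is an ellipsoid.*

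## 2. Proof of Theorem 1

### 2.1. From lines to hyperplanes

**Lemma 1.** *For every ray $(p,q)$ near $(p_0,q_0)$, the reflection at $q$ of the tangent hyperplane to $U$ at $p$ is tangent to $V$ near $r_0$.*

*Proof.* By compactness it suffices to prove this for a dense set of rays. Turning the line slightly about $p$, we may assume $\mathrm{II}_U(p-q,p-q)\ne0$.

Fix $q$. The points of $U$ whose tangent hyperplane contains $q$ form a $C^1$ manifold $\Sigma$ of dimension $d-2$. Its tangent space at $p$ is $\{v:\mathrm{II}_U(v,p-q)=0\}$, which does not contain $p-q$. So the lines joining $q$ to the points of $\Sigma$ near $p$ form a cone, $C^1$ away from $q$ and tangent to $U$ along $\Sigma$.

Let $C$ be the reflected cone. All its generators touch $V$. The points where $V$ meets $C$ transversally form a $(d-2)$-manifold $Z$. A generator touching $V$ at a point of $Z$ is tangent to $Z$, so it is a critical value of the projection of $Z$ to the $(d-2)$-manifold of generators. By Sard's theorem, almost every generator therefore touches $V$ only at points where $V$ and $C$ have the same tangent hyperplane. ∎

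At $q\in S$, write each $\xi\in\mathbb R^d$ as $\xi=\eta+\tau n$ with $\eta\cdot\nu=0$. On normals of hyperplanes through $q$, the reflection acts by $\tau\mapsto-\tau$. Put $U_+=U$ and $U_-=V$. By Lemma 1 they have normals $\xi^0_\pm=\eta_0\pm t_0n_0$ at $p_0$ and $r_0$, where $n_0=n(q_0)$. Transversality gives $\eta_0\ne0$.

By non-degeneracy, each $\xi$ near $\xi_\pm^0$ is normal to $U_\pm$ at a unique point $p_\pm(\xi)$, which is a $C^1$ function of $\xi$. The hyperplane through $q$ with normal $\xi$ is tangent to $U_\pm$ exactly when $F_\pm:=\xi\cdot(p_\pm(\xi)-q)$ vanishes. Since $\xi\cdot dp_\pm=0$,
$$dF_\pm=d\xi\cdot(p_\pm-q)-\xi\cdot dq .$$
In particular $\partial F_\pm/\partial\tau$ is the height $a_\pm:=n\cdot(p_\pm-q)$, which is nonzero. The implicit function theorem and Lemma 1 give a single $C^1$ function $t(q,\eta)$, homogeneous of degree one in $\eta$, such that near $(q_0,\xi^0_\pm)$
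$$\text{the hyperplane through $q$ with normal $\eta+\tau n$ is tangent to }U_\pm\iff\tau=\pm t(q,\eta).\tag{1}$$

Put $\xi_\pm=\eta\pm tn$. Along any $C^1$ path $(q,\eta)$, differentiating $F_\pm=0$ gives
$$\dot\xi_\pm\cdot(p_\pm-q)=\eta\cdot\dot q.\tag{2}$$

### 2.2. The identity

Fix $q$. For $X,Y\in T_qS$ put
$$h(Y,X)=dn(Y)\cdot X,\qquad \eta_Y=dn(Y)-(dn(Y)\cdot\nu)\,n,\qquad B(Y,X)=\eta_Y\cdot d\nu(X).$$
Then $\eta_Y\cdot X=h(Y,X)$. Since $h$ is non-degenerate, $Y\mapsto\eta_Y$ is an isomorphism $T_qS\to\nu^\perp$. Since $n\cdot d\nu=-\nu\cdot dn$,
$$B(Y,X)-B(X,Y)=\omega(Y,X).$$
Setting $\eta=\eta_Y$, we regard $t$ and $\lambda:=\frac12(1/a_++1/a_-)$ as $C^1$ functions of $Y$ on a small ball in $T_qS$.

**Lemma 2.** *For all such $Y$ and all $X\in T_qS$,*
$$t^2+B(Y,Y)+\lambda\,h(Y,Y)=0,\tag{3}$$
$$h(Y,Y)\,d\lambda(X)=\omega(Y,X).\tag{4}$$

*Proof.* Write $p_\pm-q=a_\pm(\nu\mp w_\pm)$ with $w_\pm\in T_qS$. First apply (2) with $\dot q=0$ and $\dot\eta=\eta_X$. It gives $dt(X)=h(X,w_\pm)$, so $w_+=w_-=:w$.

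Next apply (2) with $\dot q=X$. Divide by $a_\pm$ and average over the two signs:
$$\dot\eta\cdot\nu-t\,\dot n\cdot w=\lambda\,\eta\cdot X .$$
Here $\dot\eta\cdot\nu=-\eta\cdot\dot\nu=-B(Y,X)$ and $\dot n\cdot w=h(X,w)=dt(X)$. Thus
$$t\,dt(X)+B(Y,X)+\lambda\,h(Y,X)=0.\tag{5}$$
Taking $X=Y$ and using Euler's formula $dt(Y)=t$ gives (3). Differentiating (3) in the direction $X$ and subtracting twice (5) gives (4). ∎

### 2.3. Proof that (i) implies (ii)

A quadric containing the non-degenerate hypersurface $U$ is nonsingular, so its tangent hyperplanes satisfy a non-degenerate quadratic equation. Restricting it to the hyperplanes through $q$, we get $R(Y,t(Y))=0$ for some nonzero quadratic form $R$.

Take $Y$ and $X$ generic. Then $t(Y+sX)$ is an algebraic function of $s$, and by (3) so is $\lambda(Y+sX)$. The quadratic polynomial $h(Y+sX,Y+sX)$ has distinct complex roots $s_1,s_2$, and (4) gives
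$$\lambda(Y+sX)=\frac{\omega(Y,X)}{h(X,X)(s_1-s_2)}\,\log\frac{s-s_1}{s-s_2}+\text{const}.$$
This is algebraic only if $\omega(Y,X)=0$. Hence $\omega=0$. ∎

### 2.4. Proof that (ii) implies (i), with a single quadric

Put $\hat x=(x,1)$, and represent the hyperplane $\{\xi\cdot x=c\}$ by $z=(\xi,-c)\in\mathbb R^{d+1}$. The hyperplanes through $q$ form the subspace $\Pi_q=\hat q^{\perp}$, on which we use $\xi$ as a coordinate. We first recall the duality of quadrics.

**Lemma 3.** *Suppose the tangent hyperplanes of a non-degenerate hypersurface $W$ satisfy $Az\cdot z=0$, where $A\ne0$ is symmetric. Then $A$ is invertible and $W$ lies in the quadric $A^{-1}\hat x\cdot\hat x=0$.*

*Proof.* The vectors $z=(\xi,-\xi\cdot p(\xi))$, where $\xi$ is normal to $W$ at $p(\xi)$, form a $C^1$ hypersurface with tangent spaces $\hat p^\perp$. So $Az=\mu\hat p$ for a scalar $\mu$. No open part of this hypersurface lies in $\ker A$, because $p(\xi)$ is nowhere locally constant. Hence $\mu\ne0$ on a dense set, and the image of $A$ contains every $\hat p$. These vectors span $\mathbb R^{d+1}$, so $A$ is invertible. Finally, $A^{-1}\hat p\cdot\hat p=z\cdot\hat p/\mu=0$. ∎

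Assume $\omega=0$. By Lemma 3, it suffices to find one nonzero quadratic form that vanishes on the tangent hyperplanes of both $U$ and $V$.

By (4), $\lambda$ does not depend on $Y$. By (3), $t^2$ is then a quadratic form in $\eta$. So
$$P_q=\tau^2-t^2=(\tau-t)(\tau+t)$$
extends to a quadratic form on $\Pi_q$. It depends continuously on $q$, and $P_q(n)=1$. We glue these forms along an arc of $S$.

**Two points.** As $d\ge3$, there is a vector $X_0\neq0$ orthogonal to $n_0$ and $\eta_0$. We claim that *if $q\ne q'$ are near $q_0$ and the direction of the line $qq'$ is near that of $X_0$, then $P_q$ and $P_{q'}$ are proportional on $\Pi_q\cap\Pi_{q'}=\{\xi\perp q-q'\}$.*

The affine line $\ell_0=\eta_0+\mathbb Rn_0$ lies in $X_0^\perp$. On it, the factor $\tau\mp t$ of $P_{q_0}$ changes sign at $\xi^0_\pm$. So on each line $\ell\subset(q-q')^\perp$ near $\ell_0$, the corresponding factor of $P_q$ has a zero near $\xi^0_\pm$. By (1), this zero is a hyperplane tangent to $U_\pm$. That hyperplane also contains $q'$, so it is a zero of the corresponding factor of $P_{q'}$.

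Thus the quadratic polynomials $P_q|_\ell$ and $P_{q'}|_\ell$ have the same two roots. (If the two zeros coincide, both $C^1$ factors vanish there and the root is double.) The rational function $P_{q'}/P_q$ on $(q-q')^\perp$ is therefore constant along an open set of lines, so it is constant. This proves the claim.

**An arc.** Choose $X\in T_{q_0}S$ near $X_0$ with $h(X,X)\ne0$ and $\eta_0\cdot X\ne0$. Choose $\zeta\perp X$ near $n_0$ but not parallel to it, so that $P_{q_0}(\zeta)\ne0$. The hyperplane $q_0+\zeta^\perp$ cuts $S$ transversally. Let $\gamma$ be a short $C^2$ arc in this section, passing through $q_0$ with velocity $X$. Since $h(X,X)\ne0$, it has nonzero curvature, so no three of its points are collinear.

For $q\in\gamma$, rescale $P_q$ so that $P_q(\zeta)=1$. The chords of $\gamma$ are nearly parallel to $X_0$ and orthogonal to $\zeta$, so the claim gives
$$P_q=P_{q'}\ \text{ on }\ \Pi_q\cap\Pi_{q'}\qquad(q,q'\in\gamma).\tag{6}$$

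**Gluing.** Take distinct $q_1,q_2,q_3\in\gamma$, and linear coordinates on $\mathbb R^{d+1}$ in which $\Pi_{q_i}=\{z_i=0\}$. The form $P_{q_i}$ prescribes the coefficients of the quadratic monomials not involving $z_i$. By (6) these prescriptions agree, so some quadratic form $P$ on $\mathbb R^{d+1}$ restricts to all three $P_{q_i}$.

For any other $q\in\gamma$, the quadratic form $P-P_q$ on $\Pi_q$ vanishes on the three distinct hyperplanes $\Pi_q\cap\Pi_{q_i}$, so it is zero. Hence $P|_{\Pi_q}=P_q$ for all $q\in\gamma$.

Finally, $\xi^0_\pm\cdot X\ne0$, so $\gamma$ is transverse to the tangent hyperplanes of $U$ at $p_0$ and of $V$ at $r_0$. Every nearby tangent hyperplane $z$ of $U$ or $V$ therefore meets $\gamma$ at a point $q$ near $q_0$, and $P(z)=P_q(z)=0$ by (1). Theorem 1 is proved. ∎

**Remark on the definition.** In [F2], a piece of caustic is given by an open set of rays reflected into lines tangent to $V$, with no control on the point of tangency. This yields our germs at an open dense subset of those rays, as follows.

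Discard the nowhere dense set of rays for which $V$ crosses $S$ transversally at $q$, so that the point of tangency is never $q$. Cover $V$ by countably many compact patches, on each of which distinct points have distinct tangent hyperplanes. By Baire's theorem, each ray in an open dense set has a neighbourhood whose reflected lines all touch one patch. By the proof of Lemma 1, each of these lines touches the patch at the point where the reflected hyperplane does. That point depends continuously on the ray.

## 3. Riemannian and pseudo-Euclidean billiards

For a Riemannian metric whose geodesics are lines, take $L$ to be the field of normals. Theorem 1 is then the Riemannian theorem of [F2]. Finsler billiards, also mentioned there, are covered when their reflection law is projective. For Minkowski billiards this forces the norm to be Euclidean [GM].

Now consider a pseudo-Euclidean metric $M^{-1}x\cdot x$, with $M$ symmetric and invertible, and put $\hat M=\operatorname{diag}(M,0)$. Call $A$ the *dual matrix* of the quadric $A^{-1}\hat x\cdot\hat x=0$. The quadrics with dual matrices $A-\kappa\hat M$, $\kappa\in\mathbb R$, are *pseudo-confocal*. The basic example is the family $\sum x_i^2/(a_i\mp\kappa)=1$. Such quadrics are known to be caustics of one another [KT]. Here is the converse.

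**Corollary** ([B] for $M=I$; [F1, F2]). *In Theorem 1, let $L$ be the field of pseudo-Euclidean normals, assumed transverse to $S$. Then $U$ and $V$ lie in one quadric, and $S$ lies in a pseudo-confocal quadric.*

*Proof.* Here $\nu=Mn/(Mn\cdot n)$, so
$$dn(Y)\cdot d\nu(X)=\frac{dn(Y)\cdot M\,dn(X)}{Mn\cdot n}-2\,\frac{(dn(Y)\cdot Mn)(dn(X)\cdot Mn)}{(Mn\cdot n)^2}$$
is symmetric. By Theorem 1, $U$ and $V$ lie in a quadric $\mathcal Q$. Let $A$ be its dual matrix and $P(z)=Az\cdot z$.

No open part of $S$ lies in $\mathcal Q$. Otherwise the line of some ray would touch $\mathcal Q$ at $p$ and meet it again at $q$. It would then lie in $\mathcal Q$ and not be transverse to $S$.

For $q\notin\mathcal Q$, the form $P|_{\Pi_q}$ is non-degenerate. It therefore does not vanish on the hyperplane $\tau=0$, so $t(q,\cdot)\not\equiv0$. Put $N=(n,-n\cdot q)$ and $z_\eta=(\eta,-\eta\cdot q)$. By (1),
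$$0=P(z_\eta+tN)-P(z_\eta-tN)=4t\,AN\cdot z_\eta .$$
So $AN$ is orthogonal to all $z_\eta$ with $\eta\perp\nu$. These vectors form the orthogonal complement of $\hat MN$ and $\hat q$. Hence, by continuity at every $q$,
$$(A-\kappa\hat M)N=\mu\hat q$$
for some scalars $\kappa(q)$ and $\mu(q)$.

Pairing with $N$ gives $(A-\kappa\hat M)N\cdot N=0$, so $\kappa$ is $C^1$. Differentiating this equation gives
$$(Mn\cdot n)\,d\kappa=2\mu\,\hat q\cdot dN=-2\mu\,d\hat q\cdot N=0 .$$
Thus $\kappa$ is constant. The matrix $A-\kappa\hat M$ is nonzero because $A$ is invertible, so Lemma 3 applies to $S$. ∎

## 4. Symmetry is automatic: proof of Theorem 2

By Theorem 1, it suffices to show that $\omega=0$.

**The case $d\ge4$.** Fix $q$. Where $h(Y,Y)\ne0$, identity (4) shows that $\lambda$ is smooth in $Y$. The exterior derivative of (4) is $h(Y,\cdot)\wedge d\lambda=\omega$. So $h(Y,\cdot)\wedge\omega=0$ for an open set of $Y$, and by linearity for all $Y$. Every covector has the form $h(Y,\cdot)$, and $\dim T_qS\ge3$. Hence $\omega=0$.

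**The case $d=3$.** Put $\theta=\nu\cdot dn$, so that $\omega=-d\theta$. Sections 2.1 and 2.2 never use $|n|=1$. Rescaling $n$, while keeping $n\cdot\nu=1$, changes $\theta$ by an exact form. We may therefore write $S$ as a graph $x_3=f(x_1,x_2)$ and take $n=(\nabla f,-1)$. In the coordinates $x=(x_1,x_2)$ we then have $h=f''$. Suppose that $\omega=k\,dx_1\wedge dx_2$ with $k\ne0$ on an open set.

For a parameter $s$, put
$$e=(-s,1,0),\quad \eta=e-(e\cdot\nu)n,\quad X=(1,s),\quad H=h(X,X),\quad D=\det h .$$
After rotating the coordinates and rescaling $\eta_0$, we can work on a small open set of $(x,s)$ where $t$ is defined and $k,h_{22},H$ are nonzero.

Move $q$ with velocity $X$, keeping $s$ fixed. Since $\eta\cdot X=0$, equation (2) says $\dot\xi_\pm\cdot(\nu\mp w)=0$, where $\xi_\pm=e+(\pm t-e\cdot\nu)n$. Subtracting these two equations gives
$$\dot t+t\,\theta(X)+(e\cdot\nu)\,h(X,w)=0 .$$
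By (5), $t\,h(X,w)=-B(Y,X)$, where $Y=h^{-1}(-s,1)$. Writing $\partial_X=\partial_1+s\partial_2$, we obtain
$$(\partial_X+2\theta(X))\,t^2=2(e\cdot\nu)B(Y,X).\tag{7}$$
The right side is a polynomial in $s$.

We have $h(Y,Y)=H/D$ and $\omega(Y,\partial_sY)=k/D$, so (4) reads $\partial_s\lambda=k/H$. Put $u=(h_{22}s+h_{12})/\sqrt{|D|}$, and
$$\Theta=\arctan u\ \ \text{if }D>0,\qquad \Theta=\tfrac12\log\left|\tfrac{u-1}{u+1}\right|\ \ \text{if }D<0 .$$
Then $\partial_s\Theta=\sqrt{|D|}/H$, so $\lambda-k|D|^{-1/2}\Theta$ depends only on $x$. By (3),
$$t^2=mH\Theta+(\text{a polynomial in }s),\qquad m=-kD^{-1}|D|^{-1/2}\ne0,$$
and all coefficients are $C^1$ in $x$.

The $x$-derivatives of $\Theta$ are rational in $s$, while $\Theta$ itself is not. So the coefficient of $\Theta$ in (7) must vanish: $(\partial_X+2\theta(X))(mH)=0$. Equivalently,
$$f'''(X,X,X)=\rho(X)\,h(X,X),\qquad \rho=-2\theta-d\log|m| .$$
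Polarizing gives $3f_{ijl}=\rho_ih_{jl}+\rho_jh_{il}+\rho_lh_{ij}$. Contracting with $h^{-1}$ in the indices $j,l$ gives $3\,d\log|D|=4\rho$. Hence $\theta$ is exact and $\omega=0$, a contradiction. ∎

## 5. Closed caustics: proof of Theorem 3

We apply the argument of Section 2 to the supporting hyperplanes of the convex body $K=\operatorname{conv}\Gamma$. Let $n$ point outwards.

**The function $t$.** For $q\in S$, define the central projection $w_q:K\to T_qS$ by requiring $x-q$ to be parallel to $\nu-w_q(x)$. The extreme points of the convex body $w_q(K)$ are critical values of $w_q|_\Gamma$, so they correspond to lines tangent to $\Gamma$. Reflection acts by $w\mapsto-w$. Hence $w_q(K)=-w_q(K)$.

For $\eta\perp\nu$, $\eta\neq0$, put
$$t(q,\eta)=\max_{x\in K}\ \eta\cdot w_q(x)>0 .$$
This function is locally Lipschitz. With $\xi_\pm=\eta\pm tn$, we have $\pm\,\xi_\pm\cdot(x-q)\le0$ on $K$, with equality at some points $p_\pm\in K$. So (1) holds for supporting hyperplanes.

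If the point $p_\pm$ is held fixed, the function $\xi_\pm\cdot(p_\pm-q)$ of $(q,\eta)$ has an extremum at the given $(q,\eta)$. So (2), and with it (5) and (3), hold wherever $t$ is differentiable. By Rademacher's theorem this is almost everywhere.

**Symmetry.** The Gauss map of $S$ is injective, so by the constant rank theorem $h$ is positive definite on an open dense set. For $q$ in this set, (3) defines a locally Lipschitz function $\lambda$ on $T_qS\setminus\{0\}$. By Fubini's theorem, for almost every such $q$ it satisfies (4) for almost every $Y$. A Lipschitz function whose differential agrees almost everywhere with a continuous form is $C^1$, so (4) holds for all $Y\ne0$.

Let $Y_1,Y_2$ be $h$-orthonormal. Integrating (4) around the circle $Y_1\cos s+Y_2\sin s$ gives $2\pi\,\omega(Y_1,Y_2)=0$. So $\omega=0$, $\lambda$ is constant, and $t^2$ is a quadratic form in $\eta$. By continuity, at every $q\in S$ we have $\omega=0$ and $t^2$ is a positive definite quadratic form.

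**The ellipsoid.** The gluing in Section 2.4 now applies at any $(q_0,\eta_0)$. The condition $h(X,X)\ne0$ is not needed, since strict convexity already excludes three collinear points on $S$. Every supporting hyperplane of $K$ meets $S$. So the supporting hyperplanes near any given one satisfy a quadratic equation $P=0$. This $P$ has rank at least $d\ge3$, hence is irreducible.

Let $\varphi$ be the support function of $K$. The vectors $(\xi,-\varphi(\xi))$, $\xi\ne0$, form a connected topological hypersurface. Non-proportional irreducible forms cannot both vanish on an open part of it. So a single $P$ vanishes on all of it.

For each $\xi\ne0$, the polynomial $c\mapsto P(\xi,-c)$ has the distinct roots $\varphi(\xi)$ and $-\varphi(-\xi)$. Its coefficient of $c^2$ is therefore nonzero, since otherwise $P=0$. By Vieta's formulas, $\varphi(\xi)-\varphi(-\xi)$ is linear and $(\varphi(\xi)+\varphi(-\xi))^2$ is a positive definite quadratic form. Thus $K$ is a solid ellipsoid.

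All boundary points of $K$ are extreme, so $\partial K\subset\Gamma$. Since $\Gamma$ is connected, $\Gamma=\partial K$. ∎
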